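\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\av}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\begin{document}

\title{\bf The liquid drop problem with a slowly decaying kernel:\\ the sharp threshold in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study sets of prescribed mass in $\R^n$ that minimize the sum of the perimeter and the Riesz energy with kernel $|x|^{-\alpha}$. Let $m_*$ be the mass at which one ball has the same energy as two equal balls infinitely far apart. For every $n\ge3$ and every $\alpha\le1/10$ we prove that the ball is the only minimizer for masses up to $m_*$, and that no minimizer exists above $m_*$. For all $\alpha\le1$, which includes Coulomb's law, we prove in every dimension that the ball is the only minimizer up to mass $m_*/3$. The main tool is an explicit inequality between the isoperimetric deficit and the Riesz deficit. It comes from averaging a one-dimensional calibration over all directions, and needs neither regularity theory nor the quantitative isoperimetric inequality.
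\end{abstract}

\section{Introduction}

For $n\ge2$, $\alpha\in(0,n)$ and a set $F\subset\R^n$ of finite perimeter, consider the energy
\begin{align}\label{E}
E(F)=P(F)+V(F),\qquad V(F)=\int_F\int_F\frac{dx\,dy}{|x-y|^\alpha},
\end{align}
which is to be minimized under the constraint $|F|=m$. For $n=3$ and $\alpha=1$ this is Gamow's model of the atomic nucleus. Balls minimize the first term and maximize the second, so the two terms compete.

\medskip

Kn\"upfer and Muratov \cite{KM1,KM2} showed that the perimeter wins for small masses and loses for large ones. In \cite{KM2} they proved that minimizers exist for small $m$, that they are then balls if $n\le7$ and $\alpha<n-1$, and that there are none for large $m$ if $\alpha<2$. The restrictions in the second statement were removed in \cite{Julin,BC,FFMMM}, and the third was extended to $\alpha=2$ in \cite{FN}. These theorems leave a gap between small and large masses. The generalized liquid drop conjecture \cite{CP,FN} asserts that nothing new happens in the gap: the ball minimizes up to the mass $m_*$ at which splitting it in two costs no energy, and minimizers cease to exist beyond $m_*$.

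\medskip

There has been much recent progress in low dimensions. Chodosh and Gianocca \cite{CG} proved the conjecture for $(n,\alpha)=(3,1)$, following an explicit partial result in \cite{CR}. Further preprints treat $n=3$ with arbitrary $\alpha$ \cite{DL}, and the cases $(n,\alpha)=(2,1)$ \cite{LW} and $(4,2)$ \cite{4D}. Each of these results concerns a single dimension. For general $n$, the closest earlier result is that of Bonacini and Cristoferi \cite{BC}. They proved the conjecture for $\alpha$ below an unspecified number depending on $n$, as had been done in the plane in \cite{KM1}. In the plane Muratov and Zaleski \cite{MZ} made this range explicit, obtaining $\alpha\le0.034$.

\medskip

Here we prove the conjecture for $\alpha\le1/10$ in all dimensions $n\ge3$. We also give an explicit mass below which balls minimize, for all $\alpha\le n-1$. For $\alpha\le1$ this mass exceeds $m_*/3$ in every such dimension, and its ratio to $m_*$ tends to $0.51\ldots$ as $n\to\infty$. The idea is to write both terms of \eqref{E} as averages over directions. For $V$ this is a classical formula of integral geometry. For $P$ there is a choice, since the rotational average of any anisotropic perimeter is a multiple of $P$. We choose the anisotropy so that the ball is optimal for each direction separately.

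\medskip

These results fall short of the two main open problems. For $n\ge4$ we do not determine the threshold when $\alpha>1/10$. Nor do we answer the question, raised in \cite{KM2}, whether large minimizers can exist when $\alpha>2$.

\medskip

Sec.~\ref{s-not} fixes the notation and lists the results that we quote. The theorems are stated in Sec.~\ref{s-main}, and Sec.~\ref{s-bas} contains three preliminary lemmas. In Sec.~\ref{s-ball} we carry out the averaging argument and prove Theorem~\ref{thm-ball}. Theorem~\ref{thm-sharp} is proved in Sec.~\ref{s-sharp}, where we also complete the proof of Theorem~\ref{thm-scaling}.

\section{Notation and sections of sets of finite perimeter}\label{s-not}

We refer to \cite{Maggi} for sets of finite perimeter. Sets are identified up to null sets and have finite positive measure. We write $\partial^*F$ for the reduced boundary, $\nu$ for the outer normal, $B$ for the unit ball and $\omega_n$ for its measure.

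\paragraph{Normalized energies:} Throughout, $\beta:=n-\alpha$. If $|F|=m=|B_R|$, we put
\begin{align}\label{pqt}
p=\frac{P(F)}{P(B_R)},\qquad q=\frac{V(F)}{V(B_R)},\qquad
t=t(m)=\frac{V(B)}{P(B)}\Big(\frac m{\omega_n}\Big)^{\frac{\beta+1}n},
\end{align}
so that $E(F)=P(B_R)(p+tq)$. The numbers $p$ and $q$ are invariant under dilations. We have $p\ge1$, with equality only for balls, and $q\le1$ by the Riesz rearrangement inequality \cite{LL}. Minimizing $E$ at mass $m$ is the same as minimizing $p+tq$ among sets of measure $\omega_n$. Using $k$ equal balls that move apart, we see that every minimizer satisfies
\begin{align}\label{kballs}
p+tq\le k^{1/n}+tk^{-\beta/n},\qquad k=1,2,\dots
\end{align}
The right-hand sides for $k=1$ and $k=2$ agree at
\begin{align}\label{tstar}
t_*=\frac{2^{1/n}-1}{1-2^{-\beta/n}},
\end{align}
and $m_*$ is defined by $t(m_*)=t_*$. For $n\ge3$ we have
\begin{align}\label{num}
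\log2\le n(2^{1/n}-1)\le3(2^{1/3}-1)<0.78 .
\end{align}

\paragraph{Sections:} For $\theta\in S^{n-1}$ and $h\in\R$ let $F_{\theta,h}=\{x\in F:x\cdot\theta=h\}$. For a subset $S$ of a hyperplane, $P'(S)$ is its perimeter within that hyperplane, and
\[
V'(S)=\int_S\int_S|x-y|^{1-\alpha}\,d\HH^{n-1}(x)\,d\HH^{n-1}(y).
\]
The functional $V'$ is homogeneous of degree $n-1+\beta$. If $\alpha>1$, it is the Riesz energy in dimension $n-1$ with exponent $\alpha-1$. We define the radius $\rho=\rho_\theta(h)$ of a section by $\omega_{n-1}\rho^{n-1}=\HH^{n-1}(F_{\theta,h})$. It is an essentially bounded function of $h$. For Borel functions $\varphi\ge0$, the slicing formula \cite[Ch.~18]{Maggi} reads
\begin{align}\label{coarea}
\int_{\partial^*F}\varphi(x\cdot\theta)\sqrt{1-(\nu\cdot\theta)^2}\,d\HH^{n-1}=\int_\R\varphi(h)P'(F_{\theta,h})\,dh .
\end{align}
Set
\[
I_k=\int_{-1}^1(1-y^2)^{k/2}\,dy,\qquad \sigma=\frac{I_{n-1+\beta}}{I_{n-1}}<1 .
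\]
With $\fint d\theta$ denoting the mean over $S^{n-1}$, the Blaschke--Petkantschin formula \cite{SW} gives
\begin{align}\label{BP}
V(F)=I_{n-3}\fint\int_\R V'(F_{\theta,h})\,dh\,d\theta .
\end{align}
The constant reflects the fact that $(x-y)\cdot\theta$ has probability density $1/(I_{n-3}|x-y|)$ at zero.

\paragraph{Known results:} We use three facts about the variational problem.

\begin{proposition}\label{known}
Let $n\ge3$ and $\alpha\in(0,n)$.
\begin{itemize}
\item[(i)] Every minimizer is essentially bounded \cite[Lemma 4.1]{KM2}.
\item[(ii)] A minimizer exists at mass $m_*$ \cite[Theorem 1]{FN}.
\item[(iii)] For every $m>0$ there are finitely many sets of total mass $m$ whose energies add up to $\inf_{|F|=m}E(F)$. Each of them is a minimizer at its own mass \cite[Proposition 1.2]{NP}.
\end{itemize}
\end{proposition}

\paragraph{Other notations:} We write $\mu$ for Lebesgue measure on $F$ divided by $|F|$, and put
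\[
\av{r^{-\gamma}}_F=\iint|x-y|^{-\gamma}\,d\mu(x)\,d\mu(y),\qquad a_\gamma=\av{r^{-\gamma}}_B .
\]
Thus $q=\av{r^{-\alpha}}_F/a_\alpha$ when $|F|=\omega_n$.

\section{Main results}\label{s-main}

Our principal result settles the conjecture in a range of exponents that does not depend on the dimension.

\begin{theorem}[Sharp threshold]\label{thm-sharp}
Let $n\ge3$ and $0<\alpha\le1/10$. If $m\le m_*$, then the ball is, up to translation, the only minimizer of \eqref{E} with mass $m$. If $m>m_*$, then there is no minimizer with mass $m$.
\end{theorem}

For the proof we show that a minimizer with $m\ge m_*$, rescaled to measure $\omega_n$, has half of its mass in a ball of radius $12$, and that the rest cannot stray far. As a consequence, its Riesz deficit for the exponent $\alpha$ is a small multiple of its deficit for the exponent $1$. The latter is controlled by the next theorem, which holds for arbitrary sets.

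\begin{theorem}[Explicit range for the ball]\label{thm-ball}
Let $n\ge2$ and $0<\alpha\le n-1$, and put
\begin{align}\label{t0}
t_0=\frac{(n-1)\sigma}{n(\beta+1)-(n+\beta)\sigma}\quad\text{if }\alpha\le1,
\qquad t_0=\frac2n\,5^{-\lceil\alpha\rceil}\quad\text{if }\alpha>1 .
\end{align}
Then every set of finite perimeter satisfies
\begin{align}\label{main}
p-1\ge t_0(1-q).
\end{align}
Consequently, if $m_0$ is defined by $t(m_0)=t_0$, the ball is the only minimizer for all $m<m_0$. If $n\ge3$ and $\alpha\le1$, then $m_0>m_*/3$, and $m_0/m_*\to1/(2\sqrt2\log2)$ as $n\to\infty$.
\end{theorem}

An inequality of the form \eqref{main} with an unspecified constant is equivalent to the minimality of small balls, so what is new here is the constant and the proof. A proof of minimality without regularity theory, but based on the quantitative isoperimetric inequality, was given in \cite{CNT}. Our argument uses the first component of Knothe's map, as in Gromov's proof of the isoperimetric inequality \cite{MS}.

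\medskip

Finally, we make explicit the interpolation inequality behind the scaling law in \cite[Theorem 3.4]{KM2}. Let $e_B$ be the least value of $E(F)/|F|$ among balls. By \eqref{pqt}, the least value of $E(F)/|F|$ among the dilates of a given set is
\begin{align}\label{dil}
e_B\,(p^\beta q)^{1/(\beta+1)} .
\end{align}

\begin{theorem}[Energy per unit mass]\label{thm-scaling}
Let $n\ge3$. If $0<\alpha\le1$, then every set of finite perimeter satisfies
\begin{align}\label{interp}
p^\beta q\ge\frac1\sigma\Big(\frac{I_{n-1}}{I_{n-2}}\Big)^\beta .
\end{align}
If $\alpha\le1/10$, then $p^\beta q\ge1$, with equality only for balls. In this range, therefore, only balls minimize the energy per unit mass.
\end{theorem}

\section{Preliminary estimates}\label{s-bas}

We begin with the integrals $I_k$.

\begin{lemma}\label{lem-I}
The function $k\mapsto\sqrt{k+1}\,I_k$ is increasing on $[0,\infty)$. In particular
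\begin{align}\label{sig}
\sigma\ge\Big(1+\frac\beta n\Big)^{-1/2}>\frac1{\sqrt2}.
\end{align}
Moreover, $a_1=\frac n{n-1}\,I_{2n-2}/I_{n-1}$.
\end{lemma}

\begin{proof}
With $x=(k+1)/2$ we have $\sqrt{k+1}\,I_k=\sqrt{2\pi}\,\Gamma(x+\frac12)/\sqrt{\Gamma(x)\Gamma(x+1)}$. The logarithmic derivative of this expression is positive because the digamma function is strictly concave. For $\alpha=1$, \eqref{BP} gives $V(B)=I_{n-3}\,\omega_{n-1}^2I_{2n-2}$. The formula for $a_1$ follows from $\omega_n=\omega_{n-1}I_{n-1}$ and $I_{n-3}=\frac n{n-1}I_{n-1}$.
\end{proof}

The Riesz deficits for all exponents are moments of a single function. This representation also appears in \cite[Sec.~2]{DL}.

\begin{lemma}[Deficit function]\label{lem-Delta}
Let $|F|=\omega_n$. Let $\Delta(r)$ be the $\mu\otimes\mu$ measure of $\{|x-y|>r\}$ minus the same quantity for $B$. Then $\Delta\ge0$, $\Delta$ is nonincreasing on $[2,\infty)$, and for $0<\gamma<n$
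\begin{align}\label{moment}
a_\gamma-\av{r^{-\gamma}}_F=\gamma\int_0^\infty\Delta(r)\,r^{-1-\gamma}\,dr .
\end{align}
\end{lemma}

\begin{proof}
The sign of $\Delta$ is the Riesz rearrangement inequality for the indicator function of $B_r$. For $r\ge2$ the term coming from $B$ vanishes, which gives the monotonicity. The identity is the layer-cake formula.
\end{proof}

A minimizer cannot be improved by cutting it and separating the pieces. This comparison goes back to \cite{KM2,LO,FKN}. We use spherical cuts.

\begin{lemma}[Cutting]\label{lem-cut}
Let $n\ge3$ and $\alpha\le1$, and let $\Omega$ minimize $p+tq$ with $|\Omega|=\omega_n$. Put $\kappa=nt/a_\alpha$ and, for any choice of origin, $M(r)=\mu(B_r)$. Then for a.e.\ $r>0$ and all $s\in(0,r]$,
\begin{align}\label{ode}
M'(r)\ge\kappa M(s)\int_{|x|>r}(|x|+s)^{-\alpha}\,d\mu .
\end{align}
If $M(R)\ge1/2$, then also
\begin{align}\label{tail}
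\int_{|x|>R}\big[(2R)^{-\alpha}-(|x|+R)^{-\alpha}\big]\,d\mu\le\frac{\alpha\,(1-M(R))}{\kappa R}.
\end{align}
\end{lemma}

\begin{proof}
We have $n(p+tq)=P(\Omega)/\omega_n+\kappa\av{r^{-\alpha}}_\Omega$. For a.e.\ $r$, cutting along $\partial B_r$ raises $P/\omega_n$ by $2M'(r)$. Both pieces are bounded by Proposition~\ref{known}(i). Moving them infinitely far apart lowers the second term by
\[
2\kappa\int_{|y|<r}\int_{|x|>r}|x-y|^{-\alpha}\,d\mu\,d\mu .
\]
By minimality, this gain does not exceed the cost. Keeping only $|y|<s$, we obtain \eqref{ode}.

Now take $s=R$ and integrate over $r>R$. This yields
\[
\int_{|x|>R}\frac{|x|-R}{(|x|+R)^\alpha}\,d\mu\le\frac{1-M(R)}{\kappa M(R)}\le\frac{2(1-M(R))}\kappa .
\]
Since $(1+u)^\alpha\le1+\alpha u$ for $u=(|x|-R)/2R$, the integrand in \eqref{tail} is at most $\alpha/2R$ times the integrand here.
\end{proof}

\section{Minimality of the ball below an explicit mass}\label{s-ball}

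In this section $|F|=\omega_n$. We first construct the anisotropy. Fix $b\in(0,\frac1{\beta+1}]$. For $y\in[-1,1]$ put
\[
c(y)=\sqrt{1-y^2},\qquad r_1=1-(\beta+1)b\,c^\beta,\qquad r_2=1-b\,c^\beta,
\]
so that $r_1\ge0$ and $r_2>0$. Define
\[
X(y)=\int_0^yr_1(z)\,dz,\qquad Y(y)=c(y)r_2(y),\qquad f(y)=yX(y)+c(y)Y(y).
\]
Since $Y'(z)=-z\,r_1(z)/c(z)$, we have
\[
\frac d{dz}\big[yX(z)+c(y)Y(z)\big]=r_1(z)\Big(y-c(y)\frac z{c(z)}\Big).
\]
This is nonnegative for $z<y$ and nonpositive for $z>y$. Hence
\begin{align}\label{support}
f(y)\ge yX(z)+c(y)Y(z)\qquad\text{for all }y,z\in[-1,1].
\end{align}
Geometrically, $f$ is the support function of a convex body of revolution with principal radii of curvature $r_1$ and $r_2$.

\medskip

For each direction $\theta$ we introduce
\[
A_\theta(F)=\frac1{\omega_n}\int_{\partial^*F}f(\nu\cdot\theta)\,d\HH^{n-1},\qquad
q_\theta(F)=\frac{\int V'(F_{\theta,h})\,dh}{\int V'(B_{\theta,h})\,dh}.
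\]
The number $A:=A_\theta(B)$ does not depend on $\theta$. By Fubini's theorem and \eqref{BP},
\begin{align}\label{average}
\fint A_\theta(F)\,d\theta=A\,p,\qquad \fint q_\theta(F)\,d\theta=q .
\end{align}

Fix $\theta$. We match the sections of $F$ with those of $B$ through the nondecreasing map $\zeta:\R\to[-1,1]$ defined by
\[
\int_{-1}^{\zeta(h)}c(y)^{n-1}\,dy=\int_{-\infty}^h\rho(s)^{n-1}\,ds .
\]
It sends the probability measure $d\pi=\rho^{n-1}dh/I_{n-1}$ to $c^{n-1}dy/I_{n-1}$. In the integrals below, $c$, $r_1$ and $r_2$ are evaluated at $\zeta(h)$. In particular $\int c^\beta d\pi=\sigma$. For $\pi$-a.e.\ $h$ we have $\rho>0$ and $c>0$, and we define $w>0$, $d\ge0$ and $\eta\ge0$ by
\[
w=\frac\rho c,\qquad P'(F_{\theta,h})=(1+d)\,P'(B'_\rho),\qquad V'(F_{\theta,h})=\eta\,V'(B'_\rho).
\]
Here $B'_\rho$ is the $(n-1)$-dimensional ball of radius $\rho$, and $d\ge0$ is the isoperimetric inequality in the hyperplane.

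\begin{lemma}[One direction]\label{lem-one}
We have $A=n-(n+\beta)b\sigma$ and
\begin{align}\label{G}
A_\theta(F)+(n-1)b\sigma\,q_\theta(F)\ge\int G\,d\pi,
\end{align}
where
\[
G=r_1w^{n-1}+(n-1)r_2\,\frac{1+d}w+(n-1)b\,c^\beta w^\beta\eta .
\]
If, for every $\theta$,
\begin{align}\label{pointwise}
G\ge n-(\beta+1)b\,c^\beta\qquad\pi\text{-a.e.},
\end{align}
then
\begin{align}\label{conclusion}
\big(n-(n+\beta)b\sigma\big)(p-1)\ge(n-1)b\sigma\,(1-q).
\end{align}
\end{lemma}

\begin{proof}
We apply \eqref{support} with $y=\nu\cdot\theta$ and $z=\zeta(x\cdot\theta)$, and integrate the two terms on the right over $\partial^*F$.

The truncation of $\zeta$ to $[-1+\varepsilon,1-\varepsilon]$ is Lipschitz, and $\zeta'=w^{n-1}$ a.e.\ on $\{|\zeta|<1\}$. We use the Gauss--Green formula for the truncated field and let $\varepsilon\to0$. Since $X$ is bounded and $X'=r_1\ge0$, dominated and monotone convergence give
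\[
\frac1{\omega_n}\int_{\partial^*F}X(\zeta)\,\nu\cdot\theta\,d\HH^{n-1}
=\frac1{\omega_n}\int_Fr_1\zeta'\,dx=\int r_1w^{n-1}\,d\pi .
\]
By \eqref{coarea} and $P'(B'_\rho)=(n-1)\omega_{n-1}\rho^{n-2}$, the second term is
\[
\frac1{\omega_n}\int Y(\zeta)P'(F_{\theta,h})\,dh=\int(n-1)r_2\,\frac{1+d}w\,d\pi .
\]
For $F=B$ we have $\zeta(x\cdot\theta)=\nu\cdot\theta$ on the boundary, so \eqref{support} is an equality there. Also $w=1$ and $d=0$. Therefore
\[
A=\int\big(r_1+(n-1)r_2\big)\,d\pi=n-(n+\beta)b\sigma .
\]

By the homogeneity of $V'$,
\[
\sigma q_\theta(F)=\frac1{I_{n-1}}\int\eta\,\rho^{n-1+\beta}\,dh=\int c^\beta w^\beta\eta\,d\pi .
\]
This proves \eqref{G}. Under \eqref{pointwise}, the right-hand side of \eqref{G} is at least $n-(\beta+1)b\sigma=A+(n-1)b\sigma$. Averaging over $\theta$ and using \eqref{average}, we obtain \eqref{conclusion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ball}]
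We first check \eqref{pointwise} when $d=0$ and $\eta=1$. Apply $w^\gamma\ge1+\gamma\log w$ to each of the three terms of $G$, all of which have nonnegative coefficients. The total coefficient of $\log w$ is
\[
(n-1)\big(r_1-r_2+\beta b\,c^\beta\big)=0 .
\]
Hence, for every $w>0$,
\begin{align}\label{round}
r_1w^{n-1}+(n-1)\frac{r_2}w+(n-1)b\,c^\beta w^\beta\ge n-(\beta+1)b\,c^\beta .
\end{align}

\medskip

Let $\alpha\le1$. The kernel $|x-y|^{1-\alpha}$ of $V'$ is then a nondecreasing function of the distance. By the layer-cake formula and the Riesz rearrangement inequality, balls \emph{minimize} $V'$ at given measure. So $\eta\ge1$, and \eqref{pointwise} follows from \eqref{round}. The choice $b=1/(\beta+1)$ in \eqref{conclusion} gives \eqref{main}.

To estimate the constant, put $s=\beta/n\in(0,1)$. By \eqref{sig} and $\sqrt{1+s}-1\ge2s/5$,
\begin{align}\label{t0low}
nt_0=\frac{(n-1)\sigma}{ns+1-(1+s)\sigma}
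\ge\frac{n-1}{\sqrt{1+s}\,\big(ns+1-\sqrt{1+s}\big)}
\ge\frac{n-1}{\sqrt2\,(n-\frac25)\,s}.
\end{align}
In particular $nt_0\ge2/5$ for all $n\ge2$.

\medskip

For $\alpha>1$ we argue by induction on $\lceil\alpha\rceil$. Here $n\ge3$. Put $u=2\cdot5^{1-\lceil\alpha\rceil}\le2/5$. The result in dimension $n-1$ with exponent $\alpha-1$, applied to the sections, gives
\[
\eta\ge\Big(1-\frac{(n-1)d}u\Big)_+ .
\]
When $\alpha\le2$, this uses the bound noted after \eqref{t0low}. Choose
\[
b=\frac u{(1+u)(n+\beta)} .
\]
With $\eta$ replaced by its lower bound, $G$ is affine in $d$ on $[0,\frac u{n-1}]$ and increasing beyond. So it suffices to check \eqref{pointwise} at the two endpoints. At $d=0$ this is \eqref{round}. At $d=\frac u{n-1}$, the arithmetic-geometric mean inequality and Bernoulli's inequality give
\[
G\ge n\big(r_1r_2^{n-1}(1+d)^{n-1}\big)^{1/n}\ge n\big((1-(n+\beta)b)(1+u)\big)^{1/n}=n .
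\]
Thus \eqref{conclusion} holds, and it implies $n(p-1)\ge(n-1)b\sigma(1-q)$. Since
\[
(n-1)b\sigma\ge\frac{n-1}{2n-1}\cdot\frac1{\sqrt2}\cdot\frac u{1+u}\ge\frac25\cdot\frac1{\sqrt2}\cdot\frac57\,u>\frac u5,
\]
the induction is complete.

\medskip

For $t<t_0$, inequality \eqref{main} gives $p+tq-(1+t)\ge(1-t/t_0)(p-1)$, which is positive unless $F$ is a ball.

Finally, let $n\ge3$ and $\alpha\le1$. By \eqref{t0low} we have $nt_0>0.54/s$. By \eqref{num} and $1-2^{-s}\ge s/2$ we have $nt_*<1.56/s$. Hence $t_0/t_*>1/3$. As $n\le\beta+1$, also $m_0/m_*=(t_0/t_*)^{n/(\beta+1)}>1/3$. As $n\to\infty$ we have $\sigma\to1/\sqrt2$, $nt_0\to1/\sqrt2$ and $nt_*\to2\log2$, which gives the stated limit.
\end{proof}

\begin{proof}[Proof of \eqref{interp}]
Averaging \eqref{coarea} with $\varphi=1$ and using $d\ge0$ gives the first of the following inequalities. The second comes from \eqref{BP} and $\eta\ge1$:
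\[
I_{n-2}\,p\ge\fint\int\rho^{n-2}\,dh\,d\theta,\qquad
I_{n-1+\beta}\,q\ge\fint\int\rho^{n-1+\beta}\,dh\,d\theta .
\]
Since $\int\rho^{n-1}dh=I_{n-1}$, H\"older's inequality yields $I_{n-1}^{\beta+1}\le(I_{n-2}\,p)^\beta I_{n-1+\beta}\,q$, which is \eqref{interp}.
\end{proof}

The next section uses these two inequalities only for the Coulomb kernel.

\begin{corollary}\label{cor}
Let $n\ge3$ and $|F|=\omega_n$. Then
\begin{align}
n(p-1)&\ge\frac45\int_0^\infty\Delta(r)\,r^{-2}\,dr,\label{C1}\\
\av{r^{-1}}_F&\ge e^{-1/2}p^{1-n}.\label{C2}
\end{align}
\end{corollary}

\begin{proof}
Take $\alpha=1$, so that $a_1=\frac n{n-1}\sigma$ by Lemma~\ref{lem-I}. By \eqref{main} and \eqref{moment}, inequality \eqref{C1} holds with the constant
\[
\frac{nt_0}{a_1}=\Big(1+\frac{(2n-1)(1-\sigma)}{(n-1)^2}\Big)^{-1}.
\]
For $n=3$ we have $\sigma=4/5$, and this constant equals $4/5$. For $n\ge4$ it is at least $(1+0.3\cdot\frac79)^{-1}>4/5$, by \eqref{sig}. Next, \eqref{interp} and Lemma~\ref{lem-I} give
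\[
p^{n-1}\av{r^{-1}}_F\ge\Big(\frac{I_{n-1}}{I_{n-2}}\Big)^{n-1}\ge\Big(\frac{n-1}n\Big)^{\frac{n-1}2}\ge e^{-1/2}.\qedhere
\]
\end{proof}

\section{The sharp threshold and the energy per unit mass}\label{s-sharp}

From now on $n\ge3$ and $\alpha\le1/10$. We record the numerical bounds that will be needed. Since $\av{r^2}_B<2$ and $a_1\le3/2$, Jensen's inequality gives
\begin{align}\label{aalpha}
2^{-1/20}\le a_\alpha\le(3/2)^{1/10}<1.042 .
\end{align}
Also $\frac12\le2^{-\beta/n}\le2^{-29/30}<0.512$. Together with \eqref{tstar} and \eqref{num}, this shows that $\kappa_*:=nt_*/a_\alpha$ satisfies
\begin{align}\label{kappa}
1.3<\frac{2\log2}{1.042}\le\kappa_*\le\frac{0.78\cdot2^{1/20}}{0.488}<1.66 .
\end{align}

In the next two lemmas, $\Omega$ is a minimizer of $p+tq$ for some $t\ge t_*$, normalized by $|\Omega|=\omega_n$. Thus Lemma~\ref{lem-cut} holds with $\kappa\ge\kappa_*$.

\begin{lemma}[Concentration]\label{lem-core}
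Some ball of radius $12$ contains at least half of the mass of $\Omega$.
\end{lemma}

\begin{proof}
We first show that the Coulomb energy of $\Omega$ is comparable to its Riesz energy. Write $\beta t=y^{\beta+1}$. From \eqref{num} and $1-2^{-\beta/n}\le\frac\beta n\log2$ we get $\beta t_*\ge1$, so $y\ge1$. Let $k=\lceil y^n\rceil$. Then $k^{1/n}=yz$ with $1\le z\le2^{1/n}$. We multiply \eqref{kballs} by $\beta/y$ and use the weighted arithmetic-geometric mean inequality:
\[
(\beta+1)(p^\beta q)^{\frac1{\beta+1}}\le\frac{\beta p}y+y^\beta q\le\beta z+z^{-\beta}\le\beta\,2^{1/n}+2^{-\beta/n}\le\beta+1.3 .
\]
Hence $p^\beta q\le e^{0.3}$. Since $\beta\ge n-1$, \eqref{C2} and \eqref{aalpha} give
\[
\av{r^{-1}}_\Omega\ge e^{-1/2}p^{-\beta}\ge e^{-0.8}q\ge0.43\,\av{r^{-\alpha}}_\Omega .
\]
We may therefore choose the origin so that
\begin{align}\label{origin}
\int|x|^{-1}\,d\mu\ge0.43\int|x|^{-\alpha}\,d\mu .
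\end{align}

\medskip

Choose $R$ with $M(R)=1/2$, and suppose that $R\ge12$. By \eqref{tail},
\begin{align}\label{outer}
\int_{|x|>R}(|x|+R)^{-\alpha}\,d\mu\ge\frac12(2R)^{-\alpha}-\frac\alpha{2\kappa R}\ge0.45\,R^{-0.1}.
\end{align}
The inner half of the mass contributes at least $\frac12R^{-0.1}$ to $\int|x|^{-\alpha}d\mu$. So \eqref{origin} yields
\begin{align}\label{lower}
\int|x|^{-1}\,d\mu\ge0.43\cdot0.95\,R^{-0.1}>0.4\,R^{-0.1}.
\end{align}

On the other hand, \eqref{ode} with $s=r$ and \eqref{outer} show that $M'\ge0.585\,R^{-0.1}M$ a.e.\ on $(0,R)$. It follows that
\[
M(R/3)\le\tfrac12\exp(-0.39R^{0.9}).
\]
Among sets of given measure, the integral of $|x|^{-1}$ is largest for the centered ball. Hence
\[
\int_{|x|<R/3}|x|^{-1}\,d\mu\le\frac n{n-1}M(R/3)^{1-\frac1n}\le\frac32M(R/3)^{2/3}\le\exp(-0.26R^{0.9}).
\]
The regions $R/3<|x|<R$ and $|x|>R$ contribute at most $\frac3{2R}$ and $\frac1{2R}$. Comparing with \eqref{lower}, we find
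\[
0.4<R^{0.1}\exp(-0.26R^{0.9})+2R^{-0.9}.
\]
The right-hand side is decreasing for $R\ge12$ and is less than $0.33$ at $R=12$. This contradiction shows that $R<12$.
\end{proof}

\begin{lemma}[Comparison of deficits]\label{lem-compare}
The set $\Omega$ satisfies $q>2^{-\beta/n}$ and
\begin{align}\label{strict}
t_*(1-q)\le0.99\,(p-1).
\end{align}
\end{lemma}

\begin{proof}
We can choose the origin so that
\[
M(12)\ge\tfrac12\qquad\text{and}\qquad1-M(12)\le\Delta(12).
\]
Indeed, $\Delta(12)$ is the $\mu$-average of $1-M(12)$ over all choices of origin in $\Omega$. If $\Delta(12)\le1/2$, we take an origin at which this average is not exceeded. Otherwise we take the center from Lemma~\ref{lem-core}.

The function $g(s)=24^{-\alpha}-(24+s)^{-\alpha}$ is increasing and subadditive on $[0,\infty)$. Moreover $|x-y|\le24+(|x|-12)_++(|y|-12)_+$. Therefore \eqref{tail} gives
\begin{align}
\alpha\int_{24}^\infty\Delta\,r^{-1-\alpha}\,dr
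&=\iint\big(24^{-\alpha}-|x-y|^{-\alpha}\big)_+\,d\mu\,d\mu\notag\\
&\le2\int g\big((|x|-12)_+\big)\,d\mu\le\frac{\alpha\,(1-M(12))}{6\kappa_*}.\label{far}
\end{align}
In particular $a_\alpha q\ge24^{-0.1}-0.007>0.72$. So $q>0.69>2^{-\beta/n}$, which is the first assertion.

\medskip

Let $J_1=\int_0^2\Delta\,r^{-2}dr$ and $J_2=\int_2^\infty\Delta\,r^{-2}dr$. By \eqref{moment},
\[
nt_*(1-q)=\kappa_*\,\alpha\int_0^\infty\Delta\,r^{-1-\alpha}\,dr .
\]
We split this integral at $r=2$ and $r=24$.

On $(0,2)$ we have $r^{1-\alpha}\le2$, so this interval contributes at most $0.2\,\kappa_*J_1$.

On $(2,24)$ the function $\Delta$ is nonincreasing and $r^{1-\alpha}$ is increasing. Chebyshev's integral inequality for the measure $r^{-2}dr$ gives
\[
\alpha\int_2^{24}\Delta\,r^{-1-\alpha}\,dr\le\frac{2^{-\alpha}-24^{-\alpha}}{\frac12-\frac1{24}}\,J_2\le0.45\,J_2 .
\]
Here we used that $2^{-\alpha}-24^{-\alpha}$ increases on $[0,\frac1{10}]$ and is below $0.206$ at $\alpha=\frac1{10}$.

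Finally, monotonicity gives $(\frac12-\frac1{12})\Delta(12)\le J_2$. By \eqref{far}, the interval $(24,\infty)$ therefore contributes at most $\frac\alpha6\Delta(12)\le0.04\,J_2$.

Adding the three terms and using \eqref{kappa} and \eqref{C1}, we conclude that
\[
nt_*(1-q)\le0.34\,J_1+(1.66\cdot0.45+0.04)\,J_2\le0.79\,(J_1+J_2)\le0.99\,n(p-1).\qedhere
\]
\end{proof}

The passage from the critical mass to all other masses uses only that $p+tq$ is affine in $t$. Compare \cite[Theorem 2]{FN} and \cite[Lemma 1.2]{DL}.

\begin{proof}[Proof of Theorem \ref{thm-sharp}]
By Proposition~\ref{known}(ii) there is a minimizer at $t=t_*$. For any such minimizer, comparison with the ball and \eqref{strict} give
\[
p-1\le t_*(1-q)\le0.99\,(p-1).
\]
Thus $p=1$, and the minimizer is a ball. It follows that every set of finite perimeter satisfies
\begin{align}\label{critical}
p+t_*q\ge1+t_*=2^{1/n}+t_*2^{-\beta/n}.
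\end{align}
For $t<t_*$ we deduce that $p+tq-(1+t)\ge(1-t/t_*)(p-1)$. So the ball is again the only minimizer.

Now suppose that a minimizer exists for some $t>t_*$. By Lemma~\ref{lem-compare} it has $q>2^{-\beta/n}$. Then \eqref{critical} gives
\[
p+tq=(p+t_*q)+(t-t_*)q>2^{1/n}+t\,2^{-\beta/n}.
\]
This contradicts \eqref{kballs} with $k=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-scaling}]
Inequality \eqref{interp} was proved in Sec.~\ref{s-ball}. Let $\alpha\le1/10$. By Theorem~\ref{thm-sharp}, the sets in Proposition~\ref{known}(iii) are balls. Hence $E(F)\ge e_B|F|$ for every $F$, and \eqref{dil} gives $p^\beta q\ge1$. If equality holds, then some dilate $F'$ of $F$ satisfies $E(F')=e_B|F'|$. This set is a minimizer at its own mass, and so it is a ball.
\end{proof}

\end{document}
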